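\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[First-order convergence for stochastic $p$-Laplace systems]{On first-order convergence in time for stochastic $p$-Laplace systems}
\author{Claude}
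\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the stochastic $p$-Laplace system have half a derivative in time, and the known error estimates for time discretisations stop at order $1/2$. We prove that the drift-implicit Milstein scheme, which is the Euler scheme for additive noise, converges strongly with order one. The result covers nonlinear multiplicative noise on bounded convex domains. It holds for all $p\in(1,\infty)$ in the non-degenerate setting and for $p\ge4$ in the degenerate one; $p\ge2$ suffices if the noise coefficient depends on the solution only. In the remaining cases we obtain order $p/4$. No regularity of the solution is assumed. Finite elements add an error $O(h)$, without a coupling of the step sizes. We also show that order one cannot be improved by methods based on Wiener increments.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cO\subset\R^n$ be a bounded convex domain, $n,N\in\mathbb N$ and $T>0$. This article is about the speed at which time discretisations approach the $\R^N$-valued solution $u$ of
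\begin{equation}\label{eq:spde}
\begin{aligned}
\dd u-\Div S(\nabla u)\dd t&=G(u)\dd W&&\text{in }(0,T)\times\cO,\\
u&=0&&\text{on }(0,T)\times\partial\cO,\\
u(0)&=u_0&&\text{in }\cO.
\end{aligned}
\end{equation}
Here $S(X):=(\kappa+|X|)^{p-2}X$ with $p\in(1,\infty)$ and $\kappa\ge0$, and the noise is of Nemytskii type (see Assumption~\ref{ass:data}). Errors of the gradient are measured through $V(X):=(\kappa+|X|)^{(p-2)/2}X$.

Without noise, the implicit Euler scheme has order one as soon as $\Div S(\nabla u_0)\in L^2(\cO)$, see \cite{Rul96,NSV00} and, for finite elements, \cite{DER07,BDSW21}. With noise, the solution inherits the roughness of $W$. Building on the strong solutions of Gess \cite{Ges12}, Wichmann \cite{Wic21} proved for $p\ge2$ that
\begin{equation}\label{eq:wichmann}
u\in L^2\big(\Omega;B^{1/2}_{\Phi_2,\infty}(0,T;L^2(\cO))\big),\qquad
V(\nabla u)\in L^2\big(\Omega;B^{1/2}_{2,\infty}(0,T;L^2(\cO))\big),
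\end{equation}
where $\Phi_2(t)=e^{t^2}-1$. The first space is the one that describes Brownian paths, so the exponent $1/2$ cannot be raised.

The motivation for \eqref{eq:wichmann} was numerical, and the available convergence rates reflect it. Breit, Hofmanov\'a and Loisel \cite{BHL21} obtained every order below $1/2$ on random time grids. Diening, Hofmanov\'a and Wichmann \cite{DHW23} reached $1/2$ by approximating time averages. Both works assume regularity of the solution, including $V(\nabla u)\in L^2(\Omega\times(0,T);W^{1,2}(\cO))$, which \cite{Wic21} verifies for $\kappa>0$. Both bound the consistency error by the size of time increments, and by \eqref{eq:wichmann} this approach is exhausted.

We show that the order can nevertheless be doubled. Let $\tau=T/M$ and $t_k=k\tau$, and consider the scheme
\begin{equation}\label{eq:scheme}
u_{k+1}-\tau\Div S(\nabla u_{k+1})=u_k+\Xi_{t_k,t_{k+1}}(u_k),\qquad u_{k+1}|_{\partial\cO}=0,
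\end{equation}
where $\Xi$ is the Milstein increment \eqref{eq:Xi}. For additive noise this is the implicit Euler--Maruyama scheme. Our main result, Theorem~\ref{thm:main}, is the estimate
\begin{equation}\label{eq:intro}
\E\Big[\max_{k\le M}\|u(t_k)-u_k\|_{L^2}^2+\tau\sum_{k=1}^M\|V(\nabla u(t_k))-V(\nabla u_k)\|_{L^2}^2\Big]\le C\tau^2 .
\end{equation}
It holds in each of the following cases:
\begin{itemize}
\item[(A)] $p\ge4$ and $\kappa\ge0$;
\item[(B)] $p>1$ and $\kappa>0$;
\item[(C)] $p\ge2$, $\kappa\ge0$, and the noise coefficients do not depend on $x$.
\end{itemize}
For $p=2$ the value of $\kappa$ is irrelevant, and we count this case under (B). All hypotheses concern the data. With piecewise affine finite elements the right-hand side becomes $C(\tau^2+h^2)$ (Theorem~\ref{thm:fem}). In general, no method that uses only the values $W(t_k)$ does better in $\tau$ (Theorem~\ref{thm:lower}).

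We do not reach order one for $\kappa=0$ and $p<4$ outside these cases. There we prove order $p/4$, which still exceeds $1/2$ for every $p>2$. We do not claim that $p/4$ is sharp.

The proof studies the discrete drift $a_k=\Div S(\nabla u_k)$. Its increments split as
\begin{equation}\label{eq:introsplit}
a_{k+1}-a_k=\ell_k+\Div\Theta_k .
\end{equation}
In the cases (A)--(C), the first term has size $\sqrt\tau$ and is a martingale difference in $L^2(\cO)$. The flux $\Theta_k$ has size $\tau$ in the distance dual to the one induced by $V$. So the part of the drift that is only $1/2$-regular cancels when the local errors are summed. To obtain \eqref{eq:introsplit} with these bounds we linearise $S$ in the direction of the noise, away from its degenerate point, and test with $a_{k+1}$. This is a stochastic counterpart of the decay of $\|\partial_tu\|_{L^2}$ that underlies \cite{Rul96,NSV00}. We then compare the step sizes $\tau$ and $2\tau$, so that only the regularity of the scheme is ever needed.

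The spatial estimates behind \eqref{eq:introsplit} use the regularisation and the boundary identity familiar from the work of Cianchi and Maz'ya \cite{CM14,CM19}. Interior estimates of this type for SPDEs are due to Breit \cite{Bre15}. As a by-product we settle, for our class of data, two points left open in \cite{Wic21}. The estimate for $\nabla V(\nabla u)$ holds up to the boundary also when $\kappa=0$, and in the cases (A)--(C) the drift $\Div S(\nabla u)$ is bounded in time with values in $L^2(\cO)$ (Corollary~\ref{cor:reg}).

Order one is classical for stochastic ordinary differential equations \cite{Mil74}. Milstein schemes for SPDEs with a linear leading operator are analysed in \cite{BL12,JR15,LQ21}. For nonlinear monotone leading operators, convergence of Euler schemes goes back to \cite{GM05}, and rates under Lipschitz and regularity assumptions to \cite{GM09}. More recent work treats the $p$-Stokes system \cite{LW24} and Leray--Lions operators \cite{LZ26}. To our knowledge, no strong order above $1/2$ has been proved for \eqref{eq:spde} with $p\ne2$.

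Section~\ref{sec:setup} contains the assumptions and the pointwise inequalities. Sections~\ref{sec:stab}--\ref{sec:drift} establish the estimates for the scheme, and Section~\ref{sec:time} proves the main result. Finite elements are treated in Section~\ref{sec:fem} and the lower bound in Section~\ref{sec:lower}.

\section{Mathematical setup}\label{sec:setup}
We work on a probability space $(\Omega,\cF,\mathbb P)$ with a complete, right-continuous filtration $(\cF_t)_{t\in I}$, where $I=[0,T]$. The constants hidden in $\lesssim$ and $\eqsim$ may depend on the data of \eqref{eq:spde}, but not on the step sizes. We always assume $\tau\le1$ and write $\E_k:=\E[\,\cdot\,|\cF_{t_k}]$.

\subsection{Function spaces}
The norm and scalar product of $L^2(\cO)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_q$ is the norm of $L^q(\cO)$. With $p'=p/(p-1)$ we fix
\[
r:=\max\{4,p,p'\},\qquad s:=\max\{n+1,\,2p+4,\,p'\}\ge r .
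\]
For $v\in W^{1,s}_0(\cO)$ and $F(t):=\frac1s\big((1+t^2)^{s/2}-1\big)$ we set
\[
\cE(v):=1+\int_\cO F(|\nabla v|)\dd x,\qquad
\cD(v):=\int_\cO(1+|\nabla v|^2)^{\frac{s-2}2}|\nabla V(\nabla v)|^2\dd x .
\]
Since $s>n$,
\begin{equation}\label{eq:morrey}
(1+\|v\|_\infty)^s\lesssim(1+\|\nabla v\|_s)^s\eqsim\cE(v).
\end{equation}

\subsection{Stochastic integrals}
Let $(\beta^j)_{j\in\mathbb N}$ be independent $(\cF_t)$-Brownian motions and $G(u)\dd W=\sum_jg_j(\cdot,u)\dd\beta^j$. For a family of coefficients, $|\cdot|$ includes the $\ell^2$-norm over all indices.

\begin{assumption}\label{ass:data}
(i) The functions $g_j=g_j(x,y)$ and $g_{ij}:=(\nabla_yg_j)g_i$ belong to $C^2(\overline\cO\times\R^N;\R^N)$. Both families $f=(g_j)_j$ and $f=(g_{ij})_{i,j}$ satisfy
\[
|f|+|\nabla_xf|+|\nabla_x^2f|\le L(1+|y|),\qquad
|\nabla_yf|+|\nabla_x\nabla_yf|+|\nabla_y^2f|\le L .
\]
(ii) $g_j(x,0)=0$ for all $x\in\partial\cO$ and all $j$.

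\noindent(iii) The initial value $u_0\in W^{1,s}_0(\cO)$ is deterministic, and $\Div S(\nabla u_0)\in L^2(\cO)$.
\end{assumption}

This assumption is in force throughout. Condition (i) holds if $(g_j)$ and its derivatives up to order three are bounded. It also holds if $(g_j)$ is affine in $y$ with coefficients that are $C^2$ in $x$ with values in $\ell^2$.

For $t<t'$ let $J^{ij}_{t,t'}:=\int_t^{t'}(\beta^i_\nu-\beta^i_t)\dd\beta^j_\nu$. The Milstein increment is
\begin{equation}\label{eq:Xi}
\Xi_{t,t'}(v):=\sum_jg_j(\cdot,v)(\beta^j_{t'}-\beta^j_t)+\sum_{i,j}g_{ij}(\cdot,v)J^{ij}_{t,t'} .
\end{equation}
If $g_{ij}=g_{ji}$, the second sum can be computed from the increments of $W$, by $J^{ij}+J^{ji}=\Delta\beta^i\Delta\beta^j-\delta_{ij}(t'-t)$. As observed in \cite{JR15}, this includes the common case $g_j(x,y)=e_j(x)g(x,y)$ with scalar functions $e_j$.

Let $c_j$ and $c_{ij}$ be $\cF_t$-measurable with values in a Hilbert space. The Burkholder--Davis--Gundy inequality gives, for all $q>0$,
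\begin{equation}\label{eq:bdg}
\E\Big[\Big|\sum_jc_j(\beta^j_{t'}-\beta^j_t)+\sum_{i,j}c_{ij}J^{ij}_{t,t'}\Big|^q\,\Big|\,\cF_t\Big]
\lesssim(t'-t)^{\frac q2}|(c_j)|^q+(t'-t)^q|(c_{ij})|^q .
\end{equation}
In particular, for $\cF_t$-measurable $v$ and $w$,
\begin{equation}\label{eq:lip}
\E\|\Xi_{t,t'}(v)-\Xi_{t,t'}(w)\|^2\lesssim(t'-t)\,\E\|v-w\|^2 .
\end{equation}

\subsection{The nonlinearity}
For $X,Z,R\in\R^{N\times n}$ define
\[
\Phi(X,Z):=(\kappa+|X|+|Z|)^{p-2}|Z|^2,\qquad
\Psi(X,R):=\big((\kappa+|X|)^{p-1}+|R|\big)^{p'-2}|R|^2 .
\]
Up to constants, these are the shifted $N$-function associated with $S$ and its conjugate. The next lemma collects their standard properties, see \cite{DE08,DK08}.

\begin{lemma}\label{lem:shift}
Uniformly in all arguments, and for every $\delta>0$,
\begin{gather}
\begin{aligned}
(S(X')-S(X)):(X'-X)&\eqsim|V(X')-V(X)|^2\\
&\eqsim\Phi(X,X'-X)\eqsim\Psi(X,S(X')-S(X)),
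\end{aligned}\label{eq:mono}\\
|R||Z|\le\delta\Phi(X,Z)+c_\delta\Psi(X,R),\qquad
|R||Z|\le c_\delta\Phi(X,Z)+\delta\Psi(X,R),\label{eq:young}\\
\Psi(X',R+R')\lesssim\Psi(X',R')+\Psi(X,R)+|V(X')-V(X)|^2 .\label{eq:change}
\end{gather}
\end{lemma}

We need a linearisation of $S$ that ignores the degenerate point. Let $\eta\in(0,1]$. Fix a Lipschitz function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
A(X):=\chi\Big(\frac{\kappa+|X|}\eta\Big)DS(X),\qquad b:=\eta+\kappa+|X| .
\]
On the support of $A$ we have $b\eqsim\kappa+|X|$. Hence $|A(X)|\lesssim b^{p-2}$, and $A$ has local Lipschitz constant $\lesssim b^{p-3}$ at $X$. These bounds are uniform in $\eta$.

\begin{lemma}[Linearisation]\label{lem:taylor}
The remainder $R=S(X+Z)-S(X)-A(X)Z$ satisfies, uniformly in $\eta$,
\[
\Psi(X+Z,R)\lesssim\eta^p+b^p\Big(\frac{|Z|^4}{b^4}+\frac{|Z|^r}{b^r}\Big).
\]
\end{lemma}
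\begin{proof}
Suppose first that $\kappa+|X|\ge2\max\{\eta,|Z|\}$. Then $A(X)=DS(X)$, and $\kappa+|\cdot|\eqsim b$ on the segment from $X$ to $X+Z$. Taylor's formula gives $|R|\lesssim b^{p-3}|Z|^2\lesssim b^{p-1}$. Since $(p-1)(p'-2)=2-p$, we get $\Psi(X+Z,R)\lesssim b^{2-p}|R|^2\lesssim b^{p-4}|Z|^4$.

Otherwise $b\le3\max\{\eta,|Z|\}$, and therefore $b^p\lesssim\eta^p+b^{p-r}|Z|^r$. Now use $|R|\lesssim(b+|Z|)^{p-1}+b^{p-2}|Z|$ to find
\[
\Psi(X+Z,R)\lesssim(b+|Z|)^p+|R|^{p'}\lesssim b^p\Big(1+\frac{|Z|^p}{b^p}+\frac{|Z|^{p'}}{b^{p'}}\Big)\lesssim b^p+b^{p-r}|Z|^r.\qedhere
\]
\end{proof}

\subsection{Continuous and discrete solutions}
Let $\mathbb V:=W^{1,p}_0(\cO)\cap L^2(\cO)$.

\begin{definition}
A weak solution of \eqref{eq:spde} is an adapted process $u$ in $L^2(\Omega;C(I;L^2(\cO)))\cap L^p(\Omega\times I;W^{1,p}_0(\cO))$ such that, almost surely and for all $t\in I$,
\begin{equation}\label{eq:weak}
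u(t)=u_0+\int_0^t\Div S(\nabla u)\dd\nu+\int_0^tG(u)\dd W\qquad\text{in }\mathbb V^*.
\end{equation}
\end{definition}

We use the It\^o formula for $\|\cdot\|^2$ in the triple $\mathbb V\subset L^2(\cO)\subset\mathbb V^*$ \cite[Theorem~4.2.5]{LR15}. It applies to a process whose drift lies in $L^{p'}(\Omega\times I;\mathbb V^*)$, whose diffusion coefficient is square integrable, and which agrees almost everywhere with an element of $L^p(\Omega\times I;\mathbb V)\cap L^2(\Omega\times I;L^2(\cO))$. Such a process belongs to $L^2(\Omega;C(I;L^2(\cO)))$. Together with monotonicity, the formula shows that weak solutions are unique. Existence is well known and also follows from Section~\ref{sec:time}.

Each step of \eqref{eq:scheme} is a strictly convex minimisation problem in $\mathbb V$. So the scheme has a unique solution, and $u_k$ is $\cF_{t_k}$-measurable. We write
\[
\xi_k:=\Xi_{t_k,t_{k+1}}(u_k),\qquad y_k:=u_k+\xi_k,\qquad a_k:=\Div S(\nabla u_k),
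\]
so that $u_{k+1}=y_k+\tau a_{k+1}$. The order of convergence will be
\begin{equation}\label{eq:gamma}
\gamma:=\begin{cases}1&\text{in the cases (A), (B), (C),}\\ p/4&\text{otherwise.}\end{cases}
\end{equation}
In the second line $\kappa=0$ and $p<4$. We also set $\gamma_0:=\min\{1,2\gamma\}$.

\section{Convergence of the scheme}

\subsection{Stability of discrete processes}\label{sec:stab}
The following lemma will be used three times.

\begin{lemma}\label{lem:stab}
Let $(e_k)_{k\le M}$ be adapted and square integrable with values in $L^2(\cO)$. Let $\mu_k$ be $\cF_{t_{k+1}}$-measurable with $\E_k\mu_k=0$. Suppose that
\[
(e_{k+1}-e_k,e_{k+1})+d_k\le(\mu_k,e_{k+1})+\rho_k,\qquad
\E\|\mu_k\|^2\le C_0\tau\,\E\|e_k\|^2+\nu_k,
\]
with random variables $d_k,\rho_k\ge0$ and numbers $\nu_k\ge0$. Then, with a constant depending only on $C_0T$,
\[
\E\max_{k\le M}\|e_k\|^2+\sum_{k<M}\E d_k\lesssim\E\|e_0\|^2+\sum_{k<M}(\E\rho_k+\nu_k).
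\]
\end{lemma}
\begin{proof}
We have $2(e_{k+1}-e_k,e_{k+1})=\|e_{k+1}\|^2-\|e_k\|^2+\|e_{k+1}-e_k\|^2$. The last term absorbs $2(\mu_k,e_{k+1}-e_k)$ up to $\|\mu_k\|^2$, so that
\[
\|e_{k+1}\|^2+2d_k\le\|e_k\|^2+2(\mu_k,e_k)+\|\mu_k\|^2+2\rho_k .
\]
Taking expectations and applying Gronwall's lemma bounds $\max_k\E\|e_k\|^2$ and $\sum_k\E d_k$, and then also $\sum_k\E\|\mu_k\|^2$. By Davis' inequality,
\[
\E\max_m\Big|\sum_{k<m}(\mu_k,e_k)\Big|\lesssim\Big(\E\max_k\|e_k\|^2\Big)^{1/2}\Big(\sum_k\E\|\mu_k\|^2\Big)^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Spatial regularity}
We begin with a single implicit step. This is where convexity of $\cO$ enters.

\begin{lemma}\label{lem:resolvent}
Let $y\in W^{1,s}_0(\cO)$, and let $v\in\mathbb V$ solve $v-\tau\Div S(\nabla v)=y$. Then $v\in W^{1,s}_0(\cO)$, $V(\nabla v)\in W^{1,2}(\cO)$, and
\[
\cE(v)+c\tau\cD(v)\le\cE(y)\qquad\text{with }c=c(p)>0.
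\]
\end{lemma}
\begin{proof}
For $\eps\in(0,1)$ choose smooth bounded convex domains $\cO_\eps\supset\cO$ that shrink to $\cO$ as $\eps\to0$. Put
\[
\theta(t):=\Big(\frac{\eps^2+t^2}{1+\eps^2t^2}\Big)^{1/2},\qquad
\alpha:=(\kappa+\theta)^{p-2},\qquad
\lambda:=(1+\theta^2)^{\frac{s-2}2}.
\]
Then $\eps\le\theta\le1/\eps$ and $0\le t\theta'/\theta\le1$, and $\theta(t)$ lies between $t$ and $1$. Hence $i_\alpha:=t\alpha'/\alpha$ lies between $0$ and $p-2$, and $i_\lambda:=t\lambda'/\lambda\in[0,s-2]$. Below, $\alpha$ and $\lambda$ are evaluated at the modulus of the gradient.

\emph{Step 1.} We claim that for $w\in W^{2,2}\cap W^{1,2}_0(\cO_\eps)$ and $X=\nabla w$,
\begin{equation}\label{eq:cross}
\int_{\cO_\eps}\Div(\alpha X)\cdot\Div(\lambda X)\dd x\ge\min\{1,p-1\}\int_{\cO_\eps}\alpha\lambda|\nabla X|^2\dd x .
\end{equation}
The maps $X\mapsto\alpha X$ and $X\mapsto\lambda X$ are smooth with bounded derivatives. So both sides are continuous in $W^{2,2}$, and we may assume that $w$ is smooth up to the boundary.

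Let $P=\alpha X$ and $Q=\lambda X$, with rows $P^m$ and $Q^m$. Let $\mathbf n$ be the outer normal, and sum over repeated indices. Two integrations by parts turn the left-hand side of \eqref{eq:cross} into
\[
\int_{\cO_\eps}\partial_jP^m_i\,\partial_iQ^m_j\dd x+\int_{\partial\cO_\eps}\big(P^m\cdot\mathbf n\,\Div Q^m-P^m_i\,\partial_iQ^m_j\,\mathbf n_j\big)\dd\mathcal H^{n-1}.
\]
On the boundary, $P^m$ and $Q^m$ are normal. The boundary integrand is therefore $P^m\cdot\mathbf n$ times the tangential divergence of $Q^m$. This equals $\alpha\lambda|X|^2$ times the sum of the principal curvatures, which is nonnegative. The interior integrand equals
\[
\alpha\lambda\Big(|\nabla X|^2+(i_\alpha+i_\lambda)\big|\nabla|X|\big|^2+i_\alpha i_\lambda\sum_m\Big(\frac{X^m}{|X|}\cdot\nabla|X|\Big)^2\Big),
\]
where the last two terms are absent at points with $X=0$. The sum over $m$ is at most $|\nabla|X||^2\le|\nabla X|^2$. Since $i_\lambda\ge0$ and $i_\alpha>-1$, the bracket is at least $\min\{1,1+i_\alpha\}|\nabla X|^2$. This proves \eqref{eq:cross}.

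\emph{Step 2.} Extend $y$ by zero, and solve $v_\eps-\tau\Div(\alpha\nabla v_\eps)=y$ in $W^{1,2}_0(\cO_\eps)$. The flux is Lipschitz and strongly monotone and the domain is smooth, so $v_\eps\in W^{2,2}(\cO_\eps)$. Write $X_\eps=\nabla v_\eps$ and $V_\eps(X)=\alpha^{1/2}X$. The field $\lambda X$ is the gradient of the convex function $F_\eps(|X|)$, where $F_\eps(t):=\int_0^t\nu\lambda(\nu)\dd\nu$. We multiply the equation by $-\Div(\lambda X_\eps)$ and use \eqref{eq:cross} and convexity. This gives
\begin{equation}\label{eq:eps}
\int_{\cO_\eps}F_\eps(|X_\eps|)+c\tau\lambda|\nabla V_\eps(X_\eps)|^2\dd x\le\int_\cO F_\eps(|\nabla y|)\dd x .
\end{equation}
The right-hand side converges to $\cE(y)-1$ by dominated convergence.

\emph{Step 3.} We have $t^2\le t^2\lambda\le sF_\eps(t)$ and $(\alpha+\alpha^2)t^2\lesssim1+t^2\lambda$. Thus $v_\eps$ is bounded in $W^{1,2}(\R^n)$, $\alpha X_\eps$ in $L^2(\cO)$, and $V_\eps(X_\eps)$ in $W^{1,2}(\cO)$. Along a subsequence all three converge weakly, and $V_\eps(X_\eps)$ converges almost everywhere.

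The maps $V_\eps$ converge locally uniformly to the homeomorphism $V$, and $|V_\eps(X)|\to\infty$ as $|X|\to\infty$, uniformly in $\eps$. Hence $X_\eps$ converges almost everywhere in $\cO$. The limit of $v_\eps$ vanishes outside $\cO$, has its gradient in $L^s$ by Fatou's lemma, and solves the equation for $v$. So it equals $v$.

Finally, for each $\bar\lambda>1$, the sequence $\min\{\lambda,\bar\lambda\}^{1/2}\nabla V_\eps(X_\eps)$ converges weakly in $L^2(\cO)$. Lower semicontinuity in \eqref{eq:eps}, followed by $\bar\lambda\to\infty$, gives the assertion.
\end{proof}

\begin{proposition}\label{prop:space}
The solution of \eqref{eq:scheme} satisfies
\[
\max_{k\le M}\E\,\cE(u_k)^2+\E\max_{k\le M}\cE(u_k)+\tau\sum_{k=1}^M\E\big[\cE(u_k)\cD(u_k)\big]\lesssim1 .
\]
\end{proposition}
\begin{proof}
Suppose that $u_k\in W^{1,s}_0(\cO)$. By Assumption~\ref{ass:data}, the coefficients in $\xi_k$ vanish on $\partial\cO$, and their gradients are bounded by $L(1+|u_k|+|\nabla u_k|)$. We apply \eqref{eq:bdg} pointwise in $x$ and then Minkowski's or Jensen's inequality. It follows that $\xi_k\in W^{1,s}_0(\cO)$ and
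\[
\E_k\|\nabla\xi_k\|_s^q\lesssim\tau^{q/2}(1+\|\nabla u_k\|_s)^q\qquad\text{for all }q>0.
\]
The functional $\cE^2$ is $C^2$ on $W^{1,s}_0(\cO)$, and its second derivative at $v$ has norm $\lesssim(1+\|\nabla v\|_s)^{2s-2}$. As $\E_k\xi_k=0$, Taylor's formula yields $\E_k\cE(y_k)^2\le(1+C\tau)\cE(u_k)^2$. Squaring the estimate of Lemma~\ref{lem:resolvent}, we find
\[
\E_k\big[\cE(u_{k+1})^2+2c\tau\cE(u_{k+1})\cD(u_{k+1})\big]\le(1+C\tau)\cE(u_k)^2 .
\]
This bounds the first and the third term. It also shows that $(1+C\tau)^{-k}\cE(u_k)^2$ is a nonnegative supermartingale. Hence $\mathbb P(\max_k\cE(u_k)>t)\lesssim t^{-2}$, which bounds the second term.
\end{proof}

\subsection{Regularity of the discrete drift}\label{sec:drift}
We use the linearisation $A$ with the cut-off level $\eta$, and abbreviate
\[
\eta:=\tau^{2\gamma/p},\qquad K:=\tau^{2\gamma-2}\ge1 .
\]
In the cases (A)--(C) we have $K=1$. For $k\ge1$ define
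\[
\ell_k:=\Div\big(A(\nabla u_k)\nabla\xi_k\big),\qquad
R_k:=S(\nabla y_k)-S(\nabla u_k)-A(\nabla u_k)\nabla\xi_k .
\]
In the first step we do not linearise, and set $\ell_0:=0$ and $R_0:=S(\nabla y_0)-S(\nabla u_0)$. Then, for all $k\ge0$,
\begin{equation}\label{eq:split}
a_{k+1}-a_k=\ell_k+\Div\Theta_k,\qquad\Theta_k:=S(\nabla u_{k+1})-S(\nabla y_k)+R_k .
\end{equation}
Note that $\Theta_k\in L^2(\cO)$, because $s\ge\max\{2,2p-2\}$.

\begin{lemma}\label{lem:noise}
The $\ell_k$ take values in $L^2(\cO)$ and satisfy $\E_k\ell_k=0$. Moreover,
\begin{align}
\sum_{k<M}\E\|\ell_k\|^2&\lesssim K,\label{eq:ell}\\
\E\int_\cO\Psi(\nabla y_k,R_k)\dd x&\lesssim\tau^2K&&(k\ge1),\label{eq:R}\\
\E\|V(\nabla y_k)-V(\nabla u_k)\|^2&\lesssim\tau^{\gamma_0}&&(k\ge0).\label{eq:Vnoise}
\end{align}
\end{lemma}
\begin{proof}
Write $X=\nabla u_k$, $Z=\nabla\xi_k$, $b=\eta+\kappa+|X|$ and $\Lambda=1+\|u_k\|_\infty$. Let $\iota=0$ in case (C) and $\iota=1$ otherwise, and put $\sigma:=(\iota+b)/b\ge1$. Both families $f$ in Assumption~\ref{ass:data} satisfy $|\nabla[f(\cdot,u_k)]|\lesssim\Lambda\sigma b$. By \eqref{eq:bdg},
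\begin{equation}\label{eq:Z}
\E_k|Z|^q\lesssim(\sqrt\tau\,\Lambda\sigma b)^q\qquad\text{almost everywhere in }\cO .
\end{equation}
The cases in \eqref{eq:gamma} enter through the two inequalities
\begin{equation}\label{eq:weights}
\sqrt\tau\,\sigma\lesssim1,\qquad
b^{p-2}\sigma^2=b^{p-4}(\iota+b)^2\lesssim K(1+|X|)^{p+2}.
\end{equation}
In case (A) they hold because $b\ge\eta\ge\sqrt\tau$ and $p-4\ge0$. In case (B) they hold because $b\ge\kappa>0$, and in case (C) because $\sigma=1$ and $p\ge2$. In the remaining case $b\ge\eta=\sqrt\tau$, and so $b^{p-4}\le\tau^{p/2-2}=K$.

Lemma~\ref{lem:taylor}, \eqref{eq:Z} and \eqref{eq:weights} give
\[
\E_k\Psi(X+Z,R_k)\lesssim\eta^p+\tau^2\Lambda^rb^p\sigma^4\lesssim\tau^2K\Lambda^r(1+|X|)^{p+4}.
\]
By \eqref{eq:morrey}, the integral of the right-hand side is $\lesssim\tau^2K\cE(u_k)^2$. So \eqref{eq:R} follows from Proposition~\ref{prop:space}.

For \eqref{eq:ell}, let $k\ge1$. The field $A(X)Z$ is a series of the form \eqref{eq:bdg} with the $\cF_{t_k}$-measurable coefficients
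\[
w_f:=A(X)\big(\nabla_xf(\cdot,u_k)+\nabla_yf(\cdot,u_k)X\big).
\]
Where $\kappa+|X|\ge\eta$, the map $V^{-1}$ is locally Lipschitz with constant $\lesssim b^{(2-p)/2}$. Elsewhere $A$ vanishes. So each component of $w_f$ is a locally Lipschitz function of $(x,u_k,V(X))$, and it is absolutely continuous on almost every line parallel to an axis. Differentiating along these lines, and using \eqref{eq:weights}, we obtain
\begin{align*}
|w_f|^2+|\nabla w_f|^2&\lesssim\Lambda^2b^{p-2}\sigma^2|\nabla V(X)|^2+\Lambda^2b^{2p-4}(\iota+b)^2(1+b)^2\\
&\lesssim K\Lambda^2\Big((1+|X|)^{p+2}|\nabla V(X)|^2+(1+|X|)^{2p+4}\Big).
\end{align*}
The term with $\nabla V(X)$ comes from differentiating $A(X)$ and the explicit factor $X$. The other one bounds $w_f$ and the terms with second derivatives of $f$. As $s\ge2p+4$, we conclude that $w_f\in W^{1,2}$. By \eqref{eq:bdg}, $\ell_k$ is a centred $L^2(\cO)$-valued series with
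\[
\E_k\|\ell_k\|^2\lesssim\tau K\,\cE(u_k)\big(\cD(u_k)+\cE(u_k)\big).
\]
Proposition~\ref{prop:space} now yields \eqref{eq:ell}.

Finally, $|V(X+Z)-V(X)|^2\eqsim\Phi(X,Z)$. For $p\ge2$ this is $\lesssim(1+|X|)^{p-2}|Z|^2+|Z|^p$. For $p<2$ it is $\lesssim|Z|^p$, and also $\lesssim|Z|^2$ if $\kappa>0$. In each case \eqref{eq:Vnoise} follows from \eqref{eq:Z} and Proposition~\ref{prop:space}.
\end{proof}

The next estimate is the key step. It shows that the implicit step moves $V(\nabla\cdot)$ by an amount of order $\tau^\gamma$, in the mean over $k$. For $\gamma=1$ this is much less than the amount $\sqrt\tau$ in \eqref{eq:Vnoise}.

\begin{proposition}[Regularity of the drift]\label{prop:drift}
We have
\begin{align}
\E\max_{k\le M}\|a_k\|^2+\frac1\tau\sum_{k<M}\E\|V(\nabla u_{k+1})-V(\nabla y_k)\|^2&\lesssim K,\label{eq:drift}\\
\tau\sum_{k=1}^{M-1}\E\int_\cO\Psi(\nabla u_{k+1},\Theta_k)\dd x&\lesssim\tau^2K .\label{eq:Theta}
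\end{align}
\end{proposition}
\begin{proof}
The function $a_{k+1}=\tau^{-1}(u_{k+1}-y_k)$ belongs to $W^{1,s}_0(\cO)$, so we may test \eqref{eq:split} with it. The term $S(\nabla u_{k+1})-S(\nabla y_k)$ is coercive by \eqref{eq:mono}. To the term $R_k$ we apply \eqref{eq:young} with $X=\nabla y_k$. This gives
\begin{multline*}
(a_{k+1}-a_k,a_{k+1})+\frac c\tau\|V(\nabla u_{k+1})-V(\nabla y_k)\|^2\\
\le(\ell_k,a_{k+1})+\frac C\tau\int_\cO\Psi(\nabla y_k,R_k)\dd x .
\end{multline*}
By \eqref{eq:R}, the expectations of the last term sum to $\lesssim K$ over $k\ge1$. For $k=0$, \eqref{eq:mono} and \eqref{eq:Vnoise} give the bound $\tau^{\gamma_0-1}\le K$. Since $a_0\in L^2(\cO)$, Lemma~\ref{lem:stab} and \eqref{eq:ell} prove \eqref{eq:drift}.

By \eqref{eq:change} and \eqref{eq:mono},
\[
\Psi(\nabla u_{k+1},\Theta_k)\lesssim|V(\nabla u_{k+1})-V(\nabla y_k)|^2+\Psi(\nabla y_k,R_k).
\]
Hence \eqref{eq:Theta} follows from \eqref{eq:drift} and \eqref{eq:R}.
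\end{proof}

\subsection{Convergence in time}\label{sec:time}
We first compare two consecutive step sizes.

\begin{lemma}\label{lem:dyadic}
Let $M$ be even, and let $(\hat u_m)$ solve \eqref{eq:scheme} with step size $2\tau$. Then
\[
\E\max_{m\le M/2}\|\hat u_m-u_{2m}\|^2+\tau\sum_{m=1}^{M/2}\E\|V(\nabla\hat u_m)-V(\nabla u_{2m})\|^2\lesssim\tau^{2\gamma}.
\]
\end{lemma}
\begin{proof}
Put $e_m:=\hat u_m-u_{2m}$ and $k:=2m+1$. Two fine steps give
\[
u_{k+1}=u_{k-1}+2\tau a_{k+1}-\tau(a_{k+1}-a_k)+\xi_{k-1}+\xi_k .
\]
We subtract this from the coarse step and insert \eqref{eq:split}:
\begin{equation}\label{eq:error}
e_{m+1}-e_m=2\tau\Div\big(S(\nabla\hat u_{m+1})-S(\nabla u_{k+1})\big)+\tau\Div\Theta_k+\mu_m .
\end{equation}
Here
\begin{align*}
\mu_m&:=\tau\ell_k+\big(\Xi_{t_{k-1},t_{k+1}}(\hat u_m)-\Xi_{t_{k-1},t_{k+1}}(u_{k-1})\big)+\zeta_m,\\
\zeta_m&:=\Xi_{t_{k-1},t_{k+1}}(u_{k-1})-\xi_{k-1}-\xi_k .
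\end{align*}
The $\mu_m$ are martingale differences for the coarse grid. We test \eqref{eq:error} with $e_{m+1}$ and use \eqref{eq:mono} and \eqref{eq:young} with $X=\nabla u_{k+1}$:
\begin{multline*}
(e_{m+1}-e_m,e_{m+1})+c\tau\|V(\nabla\hat u_{m+1})-V(\nabla u_{k+1})\|^2\\
\le(\mu_m,e_{m+1})+C\tau\int_\cO\Psi(\nabla u_{k+1},\Theta_k)\dd x .
\end{multline*}
Recall that $\tau^2K=\tau^{2\gamma}$. In view of Lemma~\ref{lem:stab}, \eqref{eq:Theta}, \eqref{eq:ell} and \eqref{eq:lip}, it remains to prove $\E\|\zeta_m\|^2\lesssim\tau^3K$.

Write $\Delta_k\beta^j$ and $J^{ij}_k$ for the increments and iterated integrals on $[t_k,t_{k+1}]$. Split $\xi_{k-1}=\xi'+\xi''$ into the two sums in \eqref{eq:Xi}. We have
\[
J^{ij}_{t_{k-1},t_{k+1}}=J^{ij}_{k-1}+J^{ij}_k+\Delta_{k-1}\beta^i\,\Delta_k\beta^j .
\]
Suppressing $x$ in the notation, we obtain
\begin{align*}
\zeta_m={}&\sum_j\big(g_j(u_{k-1})+\nabla_yg_j(u_{k-1})\xi'-g_j(u_k)\big)\Delta_k\beta^j\\
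&+\sum_{i,j}\big(g_{ij}(u_{k-1})-g_{ij}(u_k)\big)J^{ij}_k .
\end{align*}
Now $u_k=u_{k-1}+\xi_{k-1}+\tau a_k$. By Taylor's formula, the coefficients of the first sum have $\ell^2$-norm $\lesssim\tau|a_k|+|\xi_{k-1}|^2+|\xi''|$. Those of the second sum have $\ell^2$-norm $\lesssim\tau|a_k|+|\xi_{k-1}|$. Both are $\cF_{t_k}$-measurable. So \eqref{eq:bdg}, Proposition~\ref{prop:space} and \eqref{eq:drift} give
\[
\E\|\zeta_m\|^2\lesssim\tau^3\E\|a_k\|^2+\tau\,\E\|\xi_{k-1}\|_4^4+\tau\,\E\|\xi''\|^2+\tau^2\E\|\xi_{k-1}\|^2\lesssim\tau^3K.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Strong order of convergence]\label{thm:main}
Let $\cO$ be bounded and convex, $p\in(1,\infty)$ and $\kappa\ge0$, and let Assumption~\ref{ass:data} hold. Let $u$ be the weak solution of \eqref{eq:spde}, $(u_k)$ the solution of \eqref{eq:scheme}, and $\gamma$ as in \eqref{eq:gamma}. Then
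\begin{equation}\label{eq:mainL2}
\E\max_{k\le M}\|u(t_k)-u_k\|^2\lesssim\tau^{2\gamma}.
\end{equation}
If $\gamma>1/2$, that is, if $p\ge2$ or $\kappa>0$, then also
\begin{equation}\label{eq:mainV}
\tau\sum_{k=1}^M\E\|V(\nabla u(t_k))-V(\nabla u_k)\|^2\lesssim\tau^{2\gamma}.
\end{equation}
In particular, \eqref{eq:intro} holds in the cases {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{theorem}
\begin{proof}
For $l\ge0$ let $u^l$ be the discrete solution with step size $\tau_l:=2^{-l}\tau$, regarded as a function on its grid. Let $\underline u^l$ and $\overline u^l$ be its piecewise constant extensions by the left and by the right endpoint values.

\emph{Step 1: the limit.} For every step size, \eqref{eq:bdg}, \eqref{eq:Vnoise} and \eqref{eq:drift} give
\[
\tau\sum_{k<M}\E\big[\|u_{k+1}-u_k\|^2+\|V(\nabla u_{k+1})-V(\nabla u_k)\|^2\big]\lesssim\tau^{\gamma_0}.
\]
We combine this with Lemma~\ref{lem:dyadic}. In $L^2(\Omega\times I\times\cO)$, the distance between the pairs $(\underline u^l,V(\nabla\underline u^l))$ for two consecutive values of $l$ is $\lesssim\tau_l^{\gamma_0/2}$. So these pairs converge, and the pairs built from $\overline u^l$ have the same limit.

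By Vitali's theorem, the gradients converge in $L^p$. Hence the limit is $(w,V(\nabla w))$ for a progressively measurable $w\in L^p(\Omega\times I;\mathbb V)$, and $S(\nabla\overline u^l)\to S(\nabla w)$ in $L^{p'}$. Summing the scheme up to a grid point $t$ gives
\[
u^l(t)=u_0+\int_0^t\Div S(\nabla\overline u^l)\dd\nu+\int_0^tG(\underline u^l)\dd W+m^l(t).
\]
Here $m^l$ collects the iterated integrals. By orthogonality, $\E\|m^l(t)\|^2\lesssim\tau_l$.

Let $\tilde u(t)$ be the right-hand side of \eqref{eq:weak} with $w$ in place of $u$. Then $\E\|u^l(t)-\tilde u(t)\|_{\mathbb V^*}\to0$, uniformly over the grid points, and $\tilde u$ is continuous from $I$ to $L^1(\Omega;\mathbb V^*)$. It follows that $\tilde u=w$ almost everywhere. By \cite[Theorem~4.2.5]{LR15}, $\tilde u$ is a weak solution. Thus $\tilde u=u$, and $u^l(t_k)\to u(t_k)$ in $L^1(\Omega;\mathbb V^*)$ for each $k$.

\emph{Step 2: the rate.} The points $t_k$ belong to all the finer grids. By Lemma~\ref{lem:dyadic},
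\[
\Big(\E\max_k\|u(t_k)-u_k\|^2\Big)^{1/2}\le\sum_{l\ge0}\Big(\E\max_k\|u^{l+1}(t_k)-u^l(t_k)\|^2\Big)^{1/2}\lesssim\sum_{l\ge0}\tau_l^\gamma\lesssim\tau^\gamma .
\]
This is \eqref{eq:mainL2}. For the gradients we restrict the sum in Lemma~\ref{lem:dyadic} to the points $t_k$ and replace the weight $\tau_l$ by $\tau=2^l\tau_l$:
\[
\Big(\tau\sum_{k=1}^M\E\|V(\nabla u^{l+1}(t_k))-V(\nabla u^l(t_k))\|^2\Big)^{1/2}\lesssim2^{l(1/2-\gamma)}\tau^\gamma .
\]
For $\gamma>1/2$ this is summable in $l$. Then $\nabla u^l(t_k)$ converges in $L^p(\Omega\times\cO)$, necessarily to $\nabla u(t_k)$, and \eqref{eq:mainV} follows.
\end{proof}

\begin{corollary}\label{cor:reg}
For all $p\in(1,\infty)$ and $\kappa\ge0$ we have
\[
V(\nabla u)\in L^2\big(\Omega\times I;W^{1,2}(\cO)\big).
\]
In the cases {\rm(A)}, {\rm(B)} and {\rm(C)}, moreover,
\[
\E\operatorname*{ess\,sup}_{t\in I}\|\Div S(\nabla u(t))\|^2<\infty .
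\]
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:space} and the convergence of $V(\nabla\overline u^l)$. Along a subsequence, $S(\nabla\overline u^l)\to S(\nabla u)$ in $L^{p'}(I\times\cO)$ almost surely. The second claim follows from \eqref{eq:drift} with $K=1$, lower semicontinuity and Fatou's lemma.
\end{proof}

\begin{remark}
The second bound supplies, for every time exponent, the integrability of the drift that is assumed in the higher-order Nikolskii estimate of \cite{Wic21}.

The threshold $p=4$ comes from the weight $b^{p-4}$ in \eqref{eq:weights}. Suppose that $\kappa=0$, $p<4$, and the noise depends on $x$. Then the noise can move $\nabla u$ through the point where $S$ degenerates, and our bound allows $|\nabla u_k|\lesssim\sqrt\tau$ on a fixed fraction of space and time. A better rate along these lines would require a bound on the size of this set. We leave this open.
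\end{remark}

\subsection{Convergence in space and time}\label{sec:fem}
Let $\cO$ be a convex polytope. Let $\mathbb V_h$ be the space of continuous, piecewise affine functions with zero boundary values on a shape-regular, quasi-uniform simplicial mesh of size $h$. The $L^2$-projection $\Pi_h$ onto $\mathbb V_h$ satisfies
\begin{equation}\label{eq:proj}
\|v-\Pi_hv\|\lesssim h\|\nabla v\|,\qquad
\|V(\nabla v)-V(\nabla\Pi_hv)\|\lesssim h\|\nabla V(\nabla v)\|
\end{equation}
for all $v\in W^{1,s}_0(\cO)$ with $V(\nabla v)\in W^{1,2}(\cO)$. The first estimate is classical, and the second is proved in \cite{BDSW21}. We use no other property of the spaces.

Set $u^h_0:=\Pi_hu_0$, and define $u^h_{k+1}\in\mathbb V_h$ by
\[
(u^h_{k+1}-u^h_k,\phi)+\tau\big(S(\nabla u^h_{k+1}),\nabla\phi\big)=\big(\Xi_{t_k,t_{k+1}}(u^h_k),\phi\big)\qquad\text{for all }\phi\in\mathbb V_h .
\]

\begin{theorem}[Fully discrete scheme]\label{thm:fem}
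Under the assumptions of Theorem~\ref{thm:main} and \eqref{eq:proj}, the estimates \eqref{eq:mainL2} and \eqref{eq:mainV} hold with $u^h_k$ in place of $u_k$ and with the right-hand side $\tau^{2\gamma}+h^2$. No relation between $\tau$ and $h$ is required.
\end{theorem}
\begin{proof}
Let $e_k:=u^h_k-\Pi_hu_k$ and $\mu_k:=\Xi_{t_k,t_{k+1}}(u^h_k)-\xi_k$. We test both schemes with $e_{k+1}$ and subtract. Then we write $e_{k+1}=(u^h_{k+1}-u_{k+1})+(u_{k+1}-\Pi_hu_{k+1})$ in the elliptic term. By \eqref{eq:mono}, the second inequality in \eqref{eq:young}, and \eqref{eq:proj},
\[
(e_{k+1}-e_k,e_{k+1})+c\tau\|V(\nabla u^h_{k+1})-V(\nabla u_{k+1})\|^2\le(\mu_k,e_{k+1})+C\tau h^2\cD(u_{k+1}).
\]
By \eqref{eq:lip} and \eqref{eq:proj}, $\E\|\mu_k\|^2\lesssim\tau\E\|e_k\|^2+\tau h^2\E\|\nabla u_k\|^2$. Since $e_0=0$, Lemma~\ref{lem:stab} and Proposition~\ref{prop:space} give
\[
\E\max_k\|e_k\|^2+\tau\sum_{k=1}^M\E\|V(\nabla u^h_k)-V(\nabla u_k)\|^2\lesssim h^2 .
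\]
Also $\E\max_k\|u_k-\Pi_hu_k\|^2\lesssim h^2\,\E\max_k\cE(u_k)\lesssim h^2$. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Optimality of order one}\label{sec:lower}
Lower bounds for stochastic ordinary differential equations go back to Clark and Cameron \cite{CC80}, see also \cite{HHM19}. We transfer their idea to \eqref{eq:spde} by means of a separable solution. The example belongs to case (C), and the scheme \eqref{eq:scheme} uses only increments of the noise there.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $p>2$, $\kappa=0$ and $N=1$. Let $\cO$ be a ball and $G(u)\dd W=u\dd\beta$. There is an initial value satisfying Assumption~\ref{ass:data} with the following property. For all sufficiently small $\tau$, every $L^2(\cO)$-valued random variable $\hat u$ that is measurable with respect to $\mathcal G:=\sigma(\beta_{t_1},\dots,\beta_{t_M})$ satisfies
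\[
\E\|u(T)-\hat u\|^2\gtrsim\tau^2 .
\]
\end{theorem}
\begin{proof}
Let $u_0$ minimise $\frac1p\|\nabla v\|_p^p-\frac12\|v\|^2$ over $W^{1,p}_0(\cO)$. The minimum is negative, so $u_0\ne0$, and $\Div S(\nabla u_0)=-u_0$. The function $u_0$ is bounded by the usual truncation argument, and it belongs to $C^1(\overline\cO)$ by \cite{Lie88}. With $q=p-2$ and $Y_t=\exp(\beta_t-t/2)$, the solution is
\[
u(t)=z_tu_0,\qquad z_t=Y_t\Big(1+q\int_0^tY_\nu^q\dd\nu\Big)^{-1/q}.
\]
Let $\beta'$ be a conditionally independent copy of $\beta$ given $\mathcal G$, and mark the corresponding quantities by a prime. Projecting onto $u_0$, we get
\[
\E\|u(T)-\hat u\|^2\ge\tfrac12\|u_0\|^2\,\E|z_T-z'_T|^2 .
\]
Put $H=\int_0^TY_\nu^q\dd\nu$. Since $Y_T=Y_T'$, the mean value theorem gives
\[
|H-H'|\le|z_T-z_T'|\;Y_T^{-1}\big(1+q(H+H')\big)^{1+1/q}.
\]
The factor after $|z_T-z'_T|$ is bounded in $L^2(\Omega)$, uniformly in $\tau$. It therefore suffices to show that $\E|H-H'|\gtrsim\tau$.

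Write $H-H'=\sum_kH_k$, where $H_k$ is the contribution of $[t_k,t_{k+1}]$. Given $\mathcal G$, the $H_k$ are independent and symmetric. Expanding the exponential, we find
\[
H_k=qY_{t_k}^q\int_{t_k}^{t_{k+1}}(\beta_\nu-\beta'_\nu)\dd\nu+O(\tau^2)\qquad\text{in }L^4(\Omega).
\]
The integral is a centred Gaussian with variance $\tau^3/6$, independent of $\mathcal G$. Hence, for small $\tau$,
\[
\E|H-H'|^2=\sum_k\E H_k^2\gtrsim\tau^2,\qquad
\E|H-H'|^4\le3\,\E\Big(\sum_kH_k^2\Big)^2\lesssim\tau^4 .
\]
The interpolation inequality $\|\cdot\|_{L^2(\Omega)}^3\le\|\cdot\|_{L^1(\Omega)}\|\cdot\|_{L^4(\Omega)}^2$ gives $\E|H-H'|\gtrsim\tau$.
\end{proof}

\end{document}
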